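\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Zo}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
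\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mat}{Mat}
\numberwithin{equation}{section}

\title[Symmetric fibres of Frobenius extensions]{Symmetric fibres of Frobenius extensions, with applications to Hecke and quantum algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown, Gordon and Stroppel proved that the central reductions of graded and affine Hecke algebras, quantum Borels and quantised function algebras are Frobenius algebras which need not be symmetric. We determine exactly which of them are symmetric, and we find the order of the Nakayama automorphism of each one. The main tool is a general theorem: a prime order which is closed under the reduced trace, and whose PI-degree is invertible, is symmetric near every symmetric fibre. Neither hypothesis can be omitted. For complex algebras of finite global dimension, we identify the order of the Nakayama automorphism of a fibre with the Cartier index of a log canonical divisor.
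\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The main theorem of Brown, Gordon and Stroppel \cite[1.7]{BGS} concerns the following algebras $R$, each of which is free of finite rank over a regular central subalgebra $\Zo$:
\begin{enumerate}[(I)]
\item rational Cherednik algebras at $t=0$;
\item graded Hecke algebras $\mathbf H_{gr}$ of complex reflection groups;
\item extended affine Hecke algebras $\cH$;
\item quantised enveloping algebras at a primitive $l$-th root of unity $\ep$;
\item quantum Borels $\cU_\ep^{\geq0}$;
\item quantised function algebras $\cO_\ep[G]$.
\end{enumerate}
It states that $\Zo\subseteq R$ is a Frobenius extension (after a localisation in case (VI)), and that the \emph{fibre} $R/\fm R$ is a Frobenius algebra for every maximal ideal $\fm$ of $\Zo$. In cases (I) and (IV) all fibres are symmetric. In the other four cases the conclusion is only that they are not symmetric in general.

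\subsection{}
Let $o(\fm)$ be the order of the Nakayama automorphism of $R/\fm R$ in the group of outer automorphisms, so that the fibre is symmetric exactly when $o(\fm)=1$. We compute $o(\fm)$ for every $\fm$ in the four remaining cases. A formula for the Nakayama automorphism of $R$ does not settle this question, because a fibre has many more units than $R$ does. We therefore begin with two general results, neither of which requires a PBW-basis.

\subsection{}\label{introA}
Let $R$ be a prime ring of PI-degree $n$ which is finitely generated and projective over a noetherian central subring $\Zo$. Suppose that $n\notin\fm$, and that the reduced trace $\Trd$ maps $R$ into itself. The second condition holds whenever the centre of $R$ is integrally closed. We prove in Theorem~\ref{lift} that
\[
R/\fm R\text{ is symmetric}\quad\Longleftrightarrow\quad R_\fm\text{ is a symmetric Frobenius extension of }\Zo_\fm .
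\]
In fact, if $\Phi$ is \emph{any} lift of a symmetrising form of the fibre, then $\Phi\circ\Trd$ is a symmetrising form of $R_\fm$. It follows that the symmetric fibres form an open set. When $\Zo$ and $R$ have finite global dimension, this is the set where $R$ is Calabi-Yau. It also follows that $\Mat_n(\mC)$ has no symmetric degeneration other than itself. The equivalence fails if either of the two hypotheses is dropped (Section~\ref{sharp}).

\subsection{}\label{introB}
Suppose now that $\Zo$ is a smooth affine $\mC$-algebra and that $R$ is a prime Frobenius extension of finite global dimension. Let $Y$ be the spectrum of the centre of $R$, and let $\Delta$ be the ramification divisor of $R$ on $Y$. Theorem~\ref{index} says that $o(\fm)$ is the least $k\geq1$ such that $k(K_Y+\Delta)$ is Cartier at all points over $\fm$. In particular $o(\fm)$ divides the PI-degree.

\subsection{}
Here are the answers for the four classes. For $w$ in a Weyl group with longest element $w_0$, let $\supp(w)$ be the set of indices of the simple reflections in a reduced expression of $w$.
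\begin{enumerate}
\item (Theorem~\ref{graded}) For $\mathbf H_{gr}$, the number $o(\fm)$ is the least $k\geq1$ such that $\det^k$ occurs in the spherical simple module of the fibre. The fibre is symmetric if and only if it is a full matrix algebra.
\item (Theorem~\ref{affine}) For $\cH$, with arbitrary parameters $q_\alpha$, the fibre at the central character $Wt$ is symmetric if and only if $\theta_\alpha(t)\neq q_\alpha$ for all roots $\alpha$. It is then a full matrix algebra. Otherwise $o(\fm)=2$.
\item (Theorem~\ref{borel}) The fibre of $\cU_\ep^{\geq0}$ at $g\in B^-\cap BwB$ is symmetric if and only if
\[\supp(w_0w)\cap\supp(ww_0)=\emptyset .\]
Otherwise $o(\fm_g)=l$.
\item (Theorem~\ref{function}) The fibre of $\cO_\ep[G]$ at $g\in Bw_1B\cap B^-w_2B^-$ is symmetric if and only if
\[\supp(w_0w_1)\cap\supp(w_0w_2)=\emptyset .\]
Otherwise $o(\fm_g)=l$. We also give a closed formula for a Frobenius form over the whole of $\cO[G]$, which removes the localisation in \cite[8.3]{BGS}.
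\end{enumerate}
In (3) and (4) we assume, as in \cite{CL}, that $l>1$ is odd, and prime to $3$ if there is a factor of type $G_2$.

\subsection{}
The work following \cite{BGS} has mostly dealt with the extension $\Zo\subseteq R$ as a whole. Launois and Topley \cite{LT} transfer the Frobenius property between filtered and graded algebras. Cautis and Ollivier \cite{CO} identify the Nakayama automorphism of an affine Hecke algebra with equal parameters as an explicit involution. Brown and Zhang \cite{BZ} give a formula for it in the Hopf case, and show that it has finite outer order when the Hopf algebra is finite over its centre. Braun \cite{Br} and Iyama and Reiten \cite{IR} give criteria for an order, or a localisation of it, to be symmetric or Calabi-Yau. The divisor $K_Y+\Delta$ and its relation to the dualising bimodule are also familiar, see \cite{CK,SV}. The new point in Sections~\ref{introA} and \ref{introB} is that a single finite dimensional fibre determines this local information.

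Some individual fibres were known. Brown and Gordon \cite{BG} describe the Azumaya fibres of $\cO_\ep[G]$, and the fibres of $\cU_\ep^{\geq0}$ over cells of codimension at most one. The condition in (2) for the fibre to be a matrix algebra amounts to Kato's irreducibility criterion \cite{Ka}.

\subsection{}
Modules are left modules, and $\Ad(a)$ is the map $x\mapsto axa^{-1}$. From Section~\ref{order} onwards the base field is $\mC$. References to \cite{BGS} and \cite{BG} use the numbering of the arXiv versions.

\section{Symmetric fibres}

\subsection{Definitions}\label{defs}
Throughout this section $R$ is a prime ring which is finitely generated and projective over a noetherian central subring $\Zo$. Let $Z$ be the centre of $R$, and let $\mF\subseteq\mK$ be the fraction fields of $\Zo\subseteq Z$. Then $\cQ=R\otimes_\Zo\mF$ is a central simple $\mK$-algebra. Its degree $n$ is the PI-degree of $R$, and $\Trd,\Nrd:\cQ\to\mK$ denote its reduced trace and norm. If $Z$ is integrally closed, both send $R$ into $Z$.

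A \emph{Frobenius form} is a $\Zo$-linear map $\Phi:R\to\Zo$ for which $(x,y)\mapsto\Phi(xy)$ is a perfect pairing. Its \emph{Nakayama automorphism} $\nu$ is defined by $\Phi(xy)=\Phi(\nu(y)x)$. The other Frobenius forms are the maps $x\mapsto\Phi(ux)$ with $u\in R^\times$. Hence $\nu$ is inner if and only if there is a \emph{symmetrising} form, that is, a Frobenius form with trivial Nakayama automorphism. In this case $R$ is called \emph{symmetric}. We use the same terms for localisations and fibres.

Fix a non-zero $\mF$-linear map $\varphi:\mK\to\mF$. The form $\varphi\Trd(xy)$ on $\cQ$ is non-degenerate, so for each Frobenius form $\Phi$ there is a unique $\kappa\in\cQ^\times$ with
\begin{equation}\label{kappa}
\Phi(x)=\varphi\Trd(\kappa^{-1}x),\qquad\text{and then}\qquad \nu=\Ad(\kappa).
\end{equation}

\subsection{Unipotent automorphisms}\label{unip}
An element implementing an automorphism of $\cQ$ is determined only up to a factor in $\mK^\times$. The next lemma provides a good choice of this factor.

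\begin{lemma}
Let $\Zo$ be local with maximal ideal $\fm$, and let $n\notin\fm$. Suppose that $a\in\cQ^\times$ normalises $R$ and that $\Ad(a)$ acts unipotently on $R/\fm R$. Put $b=\Trd(a^{-1})\,a$. Then $\Nrd(b)$ is a unit of the integral closure of $\Zo$ in $\mK$. If $b\in R$, then $b\in R^\times$.
\end{lemma}

\begin{proof}
Let $\overline\Zo$ be the integral closure of $\Zo$ in an algebraic closure $\overline\mK$ of $\mK$. Let $a_1,\dots,a_n$ be the eigenvalues of $a$ in $\cQ\otimes_\mK\overline\mK\cong\Mat_n(\overline\mK)$. Each ratio $a_i/a_j$ is an eigenvalue of $\Ad(a)$ on this matrix algebra. It is therefore a root of the characteristic polynomial of $\Ad(a)$ on the free $\Zo$-module $R$, and this polynomial is a power of $T-1$ modulo $\fm$. So $a_i/a_j$ lies in $\overline\Zo$ and is congruent to $1$ modulo every maximal ideal of $\overline\Zo$.

The eigenvalues of $b$ are the sums $\sum_j a_i/a_j$. They are congruent to $n$ modulo every maximal ideal, so they are units of $\overline\Zo$. This proves the first claim. If $b\in R$, then left multiplication by $b$ on $R$ has determinant $N_{\mK/\mF}(\Nrd b)^n$, which is a unit of $\Zo$.
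\end{proof}

\subsection{The lifting theorem}\label{lift}
We can now pass from a fibre to the corresponding localisation.

\begin{theorem}
Let $\fm$ be a maximal ideal of $\Zo$. Assume that $n\notin\fm$ and $\Trd(R)\subseteq R$. The following are equivalent.
\begin{enumerate}
\item $R/\fm R$ is a symmetric algebra.
\item $R/\fm R$ has a Frobenius form whose Nakayama automorphism is unipotent.
\item $R_\fm$ is a symmetric Frobenius extension of $\Zo_\fm$.
\end{enumerate}
If $\Phi:R_\fm\to\Zo_\fm$ is any linear lift of a form as in {\rm(2)}, then $\Phi\circ\Trd$ is a symmetrising form of $R_\fm$.
\end{theorem}

\begin{proof}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are clear. Assume (2), and replace $\Zo$ by $\Zo_\fm$. Now $R$ is free, so the form has a lift $\Phi$. Any lift is a Frobenius form, since its Gram determinant is non-zero modulo $\fm$. Take $\kappa$ as in \eqref{kappa} and put $b=\Trd(\kappa^{-1})\kappa$. For $x\in\cQ$ we have
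\[
\Phi(bx)=\varphi\bigl(\Trd(\kappa^{-1})\Trd(x)\bigr)=\Phi(\Trd x).
\]
Since $\Trd(R)\subseteq R$, the right hand side defines an element of $\Hom_\Zo(R,\Zo)$. As $\Phi$ is a Frobenius form, this forces $b\in R$. The automorphism $\Ad(\kappa)$ is unipotent on $R/\fm R$, so $b\in R^\times$ by Lemma~\ref{unip}. Thus $\Phi\circ\Trd$ is a Frobenius form, and it vanishes on commutators.
\end{proof}

\subsection{Consequences}\label{conseq}
In this subsection we assume that $n\in\Zo^\times$ and $\Trd(R)\subseteq R$.

\begin{corollary}
\begin{enumerate}
\item The maximal ideals with symmetric fibre form an open set.
\item If $\Zo$ is regular and $R$ has finite global dimension, then $R/\fm R$ is symmetric if and only if $R_\fm$ is a Calabi-Yau $\Zo_\fm$-algebra in the sense of \cite{IR}.
\item If $\Zo=Z$, then the following are equivalent: $R/\fm R$ is symmetric; $\Trd$ is a Frobenius form of $R_\fm$; $R/\fm R$ is central simple over $\Zo/\fm$.
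\end{enumerate}
\end{corollary}

\begin{proof}
A symmetrising form of $R_\fm$ is defined and perfect on a neighbourhood of $\fm$, which gives (1). Part (2) follows from \cite[Theorems 3.1 and 3.2]{IR}, in the form stated in \cite[2.4]{BGS}: under these hypotheses $R_\fm$ is Calabi-Yau precisely when it is symmetric.

For (3), note that $\Phi\circ\Trd=\Phi(1)\Trd$ when $\Zo=Z$. So a symmetric fibre makes $\Trd$ a Frobenius form of $R_\fm$. The trace form of the regular representation of $R/\fm R$, which is induced by $n\Trd$, is then non-degenerate, so the fibre is separable. Hence $R_\fm$ is separable over its centre $\Zo_\fm$, and the fibre is central simple. Finally, central simple algebras are symmetric.
\end{proof}

Taking $\Zo=\mC[[t]]$, we see that a symmetric $\mC$-algebra with a flat deformation to an $n\times n$ matrix algebra is itself $\Mat_n(\mC)$.

\subsection{Both hypotheses are needed}\label{sharp}
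1. Let $k$ have characteristic $p>0$ and let
\[R=k[t]\langle x,y\rangle/(yx-xy-tx).\]
This is a domain of global dimension $3$. It is free over the central polynomial ring $\Zo=k[t,x^p,y^p-t^{p-1}y]$, with basis $x^iy^j$ for $0\leq i,j<p$. As $R$ is not commutative, $n=p$ and $Z=\Zo$. In particular $\Trd(R)\subseteq R$. The fibre at the origin $\fm$ is the symmetric algebra $k[x,y]/(x^p,y^p)$. However,
\[[y,x^{p-1}y^{p-1}]=-t\,x^{p-1}y^{p-1}.\]
So a $\Zo_\fm$-linear form which vanishes on commutators also vanishes on $x^{p-1}y^{p-1}$, and this element spans the socle of the fibre. Therefore $R_\fm$ is not symmetric.

2. Let $\Zo=\mC[t]$, $\fm=(t)$, $M=\Mat_2(\Zo)$ and $\Lambda=\Zo+t^2M$. The dual of $\Lambda$ under the matrix trace is $\Lambda^\sharp=\{y\in t^{-2}M:\tr y\in\Zo\}$. The matrix $u=1+tE_{12}$ normalises $\Lambda$ and $\Lambda^\sharp$. Adjoin a scalar $s$ with $s^2=t^7$, and put
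\[R=\Lambda\oplus u\Lambda^\sharp s\ \subseteq\ \Mat_2(\mC(t)(s)).\]
We have $(u\Lambda^\sharp s)^2\subseteq t^3M\subseteq t\Lambda$, so $R$ is a prime $\Zo$-order with $n=2$. The map $x+uys\mapsto\tr y$ is a Frobenius form, with $\nu=\Ad(u)$. This automorphism is trivial on $\Lambda/t\Lambda$, and by duality on $\Lambda^\sharp/t\Lambda^\sharp$. Hence $R/tR$ is symmetric.

If $\nu$ were inner on $R_\fm$, some $u(z_0+z_1s)$ with $z_0,z_1\in\mC(t)$ would be a unit of $R_\fm$. Then $uz_0$ would be a unit of $\Lambda_\fm$. But the off-diagonal entries of elements of $\Lambda_\fm$ are divisible by $t^2$, so $t$ divides $z_0$, a contradiction. Again $R_\fm$ is not symmetric.

\section{The order of the Nakayama automorphism}\label{order}
This section expresses $o(\fm)$ in terms of divisors on the centre. We keep the notation of Section~\ref{defs}. We assume in addition that $\Zo$ is a smooth affine $\mC$-algebra, and that $R$ has finite global dimension and a Frobenius form $\Phi$. We take $\varphi$ to be the field trace and write $\Tr=\varphi\circ\Trd$. Thus $n\Tr$ is the trace of the regular representation of $R$ over $\Zo$, and $\Phi(x)=\Tr(\kappa^{-1}x)$.

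\subsection{Divisors}\label{divisors}
Let $\fq$ be a prime of height one in $\Zo$, and let $M$ be an $R_\fq$-lattice. The Frobenius property gives $\Ext^i_{R_\fq}(M,R_\fq)\cong\Ext^i_{\Zo_\fq}(M,\Zo_\fq)=0$ for $i>0$. Since $M$ has finite projective dimension, it is projective. So $R_\fq$ is hereditary.

We use two classical facts about hereditary orders \cite{Ha}, \cite[Sections 39 and 40]{Re}. The centre of such an order is integrally closed. If the centre is a discrete valuation ring, the invertible fractional ideals are the powers of the Jacobson radical.

Since $R=\bigcap_\fq R_\fq$, the variety $Y=\Spec Z$ is normal. For a prime $\fp$ of height one in $Z$, let $J_\fp$ be the radical of $R_\fp$ and define $e_\fp$ by $J_\fp^{e_\fp}=\fp R_\fp$. Let $r_\fp$ be the ramification index of $\fp$ over $\Zo$. For $a\in\cQ^\times$ put $\dv(a)=\frac1n\dv(\Nrd a)$. This $\mathbb Q$-divisor on $Y$ is additive in $a$, and is the usual divisor when $a\in\mK^\times$. Finally set
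\[\Delta=\sum_\fp\Bigl(1-\frac1{e_\fp}\Bigr)\fp,\qquad Y_\fm=\Spec(Z\otimes_\Zo\Zo_\fm).\]

\begin{lemma}
\begin{enumerate}
\item An element $a\in\cQ^\times$ normalising $R_\fm$ is a unit of $R_\fm$ if and only if $\dv(a)=0$ on $Y_\fm$.
\item $\dv(\kappa)=\sum_\fp(r_\fp-1)\fp+\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\fp$ be a prime divisor of $Y_\fm$. Then $aR_\fp=J_\fp^k$ for some $k\in\mZ$. Taking $e_\fp$-th powers shows that the coefficient of $\fp$ in $\dv(a)$ is $k/e_\fp$. It vanishes exactly when $a\in R_\fp^\times$, and $R_\fm$ is the intersection of these rings $R_\fp$.

(2) The dual of $R$ with respect to $\Tr$ is $\kappa^{-1}R$. The inverse different of $Z$ over $\Zo$ at $\fp$ is $\fp^{1-r_\fp}$. Hence $\kappa^{-1}R_\fp=\fp^{1-r_\fp}R_\fp^\sharp$, where $R_\fp^\sharp$ is the $Z_\fp$-dual with respect to $\Trd$. In particular $R_\fp^\sharp$ is invertible, say $R_\fp^\sharp=J_\fp^{-d}$. Elements of $J_\fp$ are nilpotent modulo $\fp$, so $\Trd(J_\fp)\subseteq\fp Z_\fp$ and $d\geq e_\fp-1$. As $\Trd(1)=n$ is a unit, $d<e_\fp$. So the coefficient of $\fp$ in $\dv(\kappa)$ is $r_\fp-1+(e_\fp-1)/e_\fp$.
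\end{proof}

\subsection{The index formula}\label{index}
Let $K_Y$ be a canonical divisor of $Y$.

\begin{theorem}
Let $a\in\cQ^\times$ normalise $R$. The following are equivalent.
\begin{enumerate}
\item $\Ad(a)$ is inner on $R/\fm R$.
\item On $Y_\fm$, the divisor $\dv(a)$ is the divisor of an element of $\mK^\times$.
\item $\Ad(a)$ is inner on $R_\fm$.
\end{enumerate}
Consequently $o(\fm)$ is the least $k\geq1$ such that $k(K_Y+\Delta)$ is an integral Cartier divisor on $Y_\fm$. It divides $n$.
\end{theorem}

\begin{proof}
Assume (1). Units of $R/\fm R$ lift to units of $R_\fm$, and these have zero divisor on $Y_\fm$. After multiplying $a$ by such a unit, we may suppose that $\Ad(a)$ is the identity on $R/\fm R$. Lemma~\ref{unip} then gives $\dv(a)=-\dv(\Trd(a^{-1}))$ on $Y_\fm$, which is (2). Lemma~\ref{divisors}(1) gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is clear.

Now take $a=\kappa^k$. By Lemma~\ref{divisors}(2) and the Hurwitz formula, $\dv(\kappa)$ differs from $K_Y+\Delta$ by a Cartier divisor. Cartier divisors on the semilocal scheme $Y_\fm$ are principal, so the formula for $o(\fm)$ follows. The last claim holds because $n\dv(\kappa)=\dv(\Nrd\kappa)$.
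\end{proof}

\subsection{Kummer extensions}\label{kummer}
For quantum algebras the criterion reduces to linear algebra modulo $l$. Let $p_1,\dots,p_s$ be non-zero normal elements of $R$ with $f_j:=p_j^l\in\Zo$. Write $p^{\mathbf a}=p_1^{a_1}\cdots p_s^{a_s}$ for $\mathbf a\in\mZ^s$, and let $L$ be a subgroup of $(\mZ/l\mZ)^s$.

\medskip
\noindent{\bf Hypothesis:}
\begin{enumerate}[(i)]
\item The divisors of the $f_j$ on $\Spec\Zo$ are non-zero and reduced, and no two share a component.
\item For each class in $L$ there are a representative $\mathbf a$ and a unit $u\in R$ such that $z_{\mathbf a}:=up^{\mathbf a}$ lies in $\mK$ and $z_{\mathbf a}^l\in\mF$.
\item $[\mK:\mF]\leq|L|$.
\end{enumerate}

\begin{proposition}
Assume this hypothesis.
\begin{enumerate}
\item $\Ad(p^{\mathbf a})$ is inner on $R/\fm R$ if and only if some element of $L$ agrees with $\mathbf a$ modulo $l$ in every coordinate $j$ for which $f_j\in\fm$.
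\item If $f_j\in\fp$, then $r_\fp$ is the order of the $j$-th projection of $L$. If $\fp$ contains no $f_j$, then $r_\fp=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The divisor of $p^{\mathbf a}$, and that of $z_{\mathbf a}$ when it is defined, is the pull-back of $\frac1l\sum_ja_j\dv(f_j)$ from $\Spec\Zo$. By (i), the $|L|$ elements $z_{\mathbf a}$ are therefore distinct modulo $\mF^\times$. By Kummer theory and (iii), they generate $\mK$, and $\mK/\mF$ is Galois with abelian group $\Gamma$. The $\Gamma$-eigenspaces in $\mK$ are the lines $\mF z_{\mathbf a}$. The ramification index over a prime divisor of $\Spec\Zo$ is the order of the subgroup of $\mZ/l\mZ$ generated by the valuations of the $z_{\mathbf a}^l$. This gives (2).

Suppose that $\Ad(p^{\mathbf a})$ is inner on the fibre. By Theorem~\ref{index}, $\dv(p^{\mathbf a})=\dv(z)$ on $Y_\fm$ for some $z\in\mK^\times$. This divisor is $\Gamma$-invariant, so $zZ_\fm$ is $\Gamma$-stable and is spanned by eigenvectors. One of these eigenvectors generates $zZ_\fm$ at a chosen maximal ideal of $Z_\fm$. It then generates at all of them, because $\Gamma$ permutes them transitively. So we may take $z=fz_{\mathbf a'}$ with $f\in\mF^\times$ and $\mathbf a'$ representing an element of $L$. Now
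\[\frac1l\sum_j(a_j-a_j')\dv(f_j)=\dv(f)\quad\text{on }\Spec\Zo_\fm ,\]
and (i) shows that $l$ divides $a_j-a'_j$ whenever $f_j\in\fm$.

Conversely, if these congruences hold, then $\dv(p^{\mathbf a})$ agrees on $Y_\fm$ with the divisor of $z_{\mathbf a'}$ times a Laurent monomial in the $f_j$. Theorem~\ref{index} applies again.
\end{proof}

\section{The graded Hecke algebra}
For a graded Hecke algebra, $o(\fm)$ can be read off from a single simple module.

\subsection{The spherical simple module}
Let $W$ be an irreducible complex reflection group with reflection representation $V$, and let $R=\mathbf H_{gr}$ be a graded Hecke algebra for $W$. We take the following facts from \cite[Section 4]{BGS}. The algebra $R$ is a filtered deformation of $S(V)*W$, so it is prime and has finite global dimension. Its centre $\Zo$ is a polynomial ring, over which $R$ has a basis $\{\mathbf a_iw:1\leq i\leq|W|,\ w\in W\}$. The extension is Frobenius, and $\nu$ fixes $V$ and multiplies $w\in W$ by $\det(w)^{\pm1}$.

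Let $e=|W|^{-1}\sum_{w}w$. Then $Re$ is $\Zo$-free of rank $|W|=n$. Hence $\cQ=\End_\mK(\cQ e)$, and $eRe$ has rank one. So $e$ is primitive in each fibre $\overline R=R/\fm R$. The head $L_\fm$ of $\overline Re$ is the only simple $\overline R$-module with a non-zero $W$-fixed vector. We call it \emph{spherical}.

\subsection{The theorem for graded Hecke algebras}\label{graded}
We regard $L_\fm$ as a representation of $W$.

\begin{theorem}
The character $\det^k$ occurs in $L_\fm$ if and only if $o(\fm)$ divides $k$. Moreover, the following are equivalent: $\overline R$ is symmetric; $\det$ occurs in $L_\fm$; $\overline R\cong\Mat_{|W|}(\mC)$.
\end{theorem}

\begin{proof}
Choose $\sigma=\nu^{\pm k}$ so that $\sigma(e)$ is the idempotent of $\det^k$. This idempotent is also primitive in $\overline R$. So $\det^k$ occurs in $L_\fm$ if and only if $\overline R\sigma(e)\cong\overline Re$. This certainly holds if $\sigma$ is inner on $\overline R$.

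Conversely, such an isomorphism of projective modules lifts to an isomorphism $\theta:R_\fm\sigma(e)\to R_\fm e$. Then $a=\theta\circ\sigma$ is a $\Zo_\fm$-linear automorphism of $R_\fm e$ which satisfies $a(rx)=\sigma(r)a(x)$. Regard $a$ as an element of $\cQ=\End_\mK(\cQ e)$. We get $\sigma=\Ad(a)$ and $\Nrd(a)=\det(a)\in\Zo_\fm^\times$. By Theorem~\ref{index}, $\sigma$ is inner on $\overline R$.

The final assertion follows from the case $k=1$ and Corollary~\ref{conseq}(3).
\end{proof}

\section{The extended affine Hecke algebra}
An affine Hecke algebra can have infinite global dimension, so Section~\ref{order} is not available. Theorem~\ref{lift} still applies, and we compute $\kappa$ directly.

\subsection{Intertwiners}\label{intertwiners}
Let $W$ be a Weyl group with weight lattice $X$ and $N$ positive roots. Let $\Bbbk$ be a smooth affine $\mC$-domain, and let $\alpha\mapsto q_\alpha\in\Bbbk^\times$ be a $W$-invariant function on the roots. The choice $\Bbbk=\mC[v^{\pm1}]$ gives the algebras of \cite[Section 5]{BGS}, and $\Bbbk=\mC$ gives arbitrary non-zero complex parameters.

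Let $A=\Bbbk[X]$, with basis $\{\theta_x\}$. The algebra $\cH$ is free as a left and as a right $A$-module on the basis $\{T_w\}$ of the finite Hecke algebra. For a simple reflection $s=s_\alpha$ and $f\in A$ we have
\begin{equation}\label{bernstein}
(T_s+1)(T_s-q_\alpha)=0,\qquad fT_s-T_s\,s(f)=(q_\alpha-1)\frac{f-s(f)}{1-\theta_{-\alpha}} .
\end{equation}
The centre of $\cH$ is $\Zo=A^W$ \cite[Section 3]{Lu}. It is a polynomial ring over $\Bbbk$, and $A$ is free over it \cite{St}.

We use the standard intertwiners $\tau_s=T_s(1-\theta_{-\alpha})-(q_\alpha-1)$. From \eqref{bernstein} one obtains
\begin{equation}\label{tau}
\tau_sf=s(f)\tau_s,\qquad\tau_s^2=(q_\alpha-\theta_\alpha)(q_\alpha-\theta_{-\alpha}).
\end{equation}
Let $\tau_w$ be the product of the $\tau_s$ along a reduced expression of $w$. It equals $T_w\prod_{\beta>0,\,w\beta<0}(1-\theta_{-\beta})$ plus terms involving shorter elements of $W$. If $\mE$ is the fraction field of $A$, it follows that $\cQ=\bigoplus_w\tau_w\mE$ is a crossed product for the Galois extension $\mE/\mK$. Thus $\cH$ is prime, $n=|W|$, and
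\begin{equation}\label{crossed}
\Trd\Bigl(\sum_w\tau_wf_w\Bigr)=\sum_{w}w(f_1)\qquad(f_w\in\mE).
\end{equation}
The line $\tau_w\mE$ and the leading term of $\tau_w$ depend only on $w$, and hence so does $\tau_w$.

\subsection{The Frobenius form}\label{affform}
Let $\rho$ be the half-sum of the positive roots, and put
\[\delta=\theta_\rho\prod_{\alpha>0}(1-\theta_{-\alpha}),\qquad d=\prod_{\alpha}(q_\alpha-\theta_\alpha)\in\Zo ,\]
where the second product is over all roots. Define $\partial(f)=\sum_ww(f/\delta)$ and $\Psi(\sum_wT_wf_w)=f_{w_0}$, for $f,f_w\in A$.

\begin{lemma}
The map $\Phi=\partial\circ\Psi$ is a Frobenius form. The element $\kappa=\tau_{w_0}\theta_\rho$ satisfies $\Phi(\kappa x)=\Trd(x)$ for all $x$, and $\kappa^2=d$.
\end{lemma}

\begin{proof}
Since $X$ is the weight lattice, the fixed locus of $s_\alpha$ on $\Spec A$ is given by $\theta_\alpha=1$. So $\delta$ generates the different of the extension of smooth algebras $\Zo\subseteq A$, and $\partial$ is a Frobenius form of $A$ over $\Zo$.

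The map $\Psi$ is right $A$-linear, and $\Psi(fh)=w_0(f)\Psi(h)$ for $f\in A$ and $h\in\cH$. If $\ell(x)+\ell(y)\leq N$, then $\Psi(T_xT_y)$ is $1$ when $xy=w_0$ and $0$ otherwise. So the matrix $(\Psi(T_xT_{y^{-1}w_0}))_{x,y}$ is unitriangular, and $h\mapsto\Psi(h\,\cdot)$ identifies $\cH$ with its right $A$-dual. Composing with $\partial$, we see that $\Phi$ is a Frobenius form.

For $f\in\mE$ and $w\neq1$, the element $\kappa\tau_wf$ lies in $\tau_{w_0w}\mE$, so $\Psi$ kills it. Also $\Psi(\kappa f)=\delta f$. Comparison with \eqref{crossed} gives $\Phi(\kappa x)=\Trd(x)$.

Finally, $\kappa^2=\tau_{w_0}^2$ because $w_0\rho=-\rho$. Expand the two factors along a reduced expression and its reverse. Then \eqref{tau} gives $\tau_{w_0}^2=d$.
\end{proof}

\subsection{The theorem for affine Hecke algebras}\label{affine}
A maximal ideal $\fm$ of $\Zo$ corresponds to the $W$-orbit of a closed point $t$ of $\Spec A$.

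\begin{theorem}
The following are equivalent: $\cH/\fm\cH$ is symmetric; $\cH/\fm\cH\cong\Mat_{|W|}(\mC)$; $\theta_\alpha(t)\neq q_\alpha(t)$ for every root $\alpha$. If these conditions fail, then $o(\fm)=2$.
\end{theorem}

\begin{proof}
By Corollary~\ref{conseq}(3), each of the first two conditions says that $\Trd$ is a Frobenius form of $\cH_\fm$. By Lemma~\ref{affform} this means that $\kappa\in\cH_\fm^\times$, or equivalently that $d\notin\fm$. The same lemma gives $\nu^2=\Ad(d)=\operatorname{id}$.
\end{proof}

\section{Normal elements in quantum algebras}
Here we collect what is needed to verify Hypothesis~\ref{kummer} in cases (V) and (VI).

\subsection{Preliminaries}\label{qprelim}
Let $G$ be simply connected and semisimple, of rank $r$ and with $N$ positive roots. Let $B$ and $B^-$ be opposite Borel subgroups, let $Q\subseteq P$ be the root and weight lattices, and define $i^*$ by $w_0\varpi_i=-\varpi_{i^*}$. By our assumption on $l$, the integers $2$ and $(\varpi_i,\alpha_i)$ are invertible modulo $l$.

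We use the following standard facts, for which see \cite{CL}, \cite[I.8 and III.7]{BGo}, \cite{BGoo} and \cite[Section 2]{BG}. Each sign $\pm$ depends only on conventions, and none affects the arguments.

\begin{enumerate}[(a)]
\item $\cO_\ep[G]$ is a noetherian Hopf domain of finite global dimension. It is free of rank $l^{2N+r}$ over its central Hopf subalgebra $\cO[G]$. The fibre at $1\in G$ is dual to the small quantum group, whose group-like elements are the $K_\gamma$ with $\gamma\in Q/lQ$.

\item $\cO_\ep[G]$ is graded by $P\times P$, a matrix coefficient from weight $\mu$ to weight $\eta$ having degree $(\eta,\mu)$. In this degree the square $S^2$ of the antipode acts by $\ep^{\pm(2\rho,\eta-\mu)}$. The two winding automorphisms of $K_\gamma$ act by $\ep^{(\gamma,\eta)}$ and $\ep^{(\gamma,\mu)}$.

\item Let $b_i$ be the matrix coefficient of $V(\varpi_i)$ of degree $(w_0\varpi_i,\varpi_i)$, and let $c_i$ be that of $V(\varpi_{i^*})$ of degree $(-w_0\varpi_i,-\varpi_i)$. These elements are normal and commute with one another. We have $\Ad(b_i)=\Ad(c_i)$, and this automorphism acts in degree $(\eta,\mu)$ by
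\[\ep^{\pm((\varpi_i,\mu)-(w_0\varpi_i,\eta))}.\]
Up to scalars, $b_i^l$ and $c_i^l$ are the corresponding classical matrix coefficients in $\cO[G]$.

\item The graded Hopf quotient $\cO_\ep[B^-]$ of $\cO_\ep[G]$ is identified with $\cU_\ep^{\geq0}$ by the Drinfeld pairing, up to inverting $\ep$ and taking opposite structures. It is a domain of finite global dimension, free of rank $l^{N+r}$ over its $l$-centre $\cO[B^-]$. The element $K_\la$ has degree $\pm(\la,\la)$, and $\Ad(K_\la)$ acts in degree $(\eta,\mu)$ by $\ep^{\pm(\la,\mu-\eta)}$. We write $b_i$ also for the image of $b_i$ in this algebra.
\end{enumerate}
Put $b=b_1\cdots b_r$ and $c=c_1\cdots c_r$. Since $w_0\rho=-\rho$, fact (c) shows that
\begin{equation}\label{Adb}
\Ad(b)\text{ acts in degree }(\eta,\mu)\text{ by }\ep^{\pm(\rho,\eta+\mu)} .
\end{equation}

The function $b_i^l$ is non-zero on $BwB$ if $w\varpi_i=w_0\varpi_i$, and vanishes there otherwise. The same holds for $c_i^l$ on $B^-wB^-$. Therefore
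\begin{equation}\label{vanish}
\begin{aligned}
b_i^l(g)=0&\iff i\in\supp(w_0w)&&\text{for }g\in BwB,\\
c_i^l(g)=0&\iff i\in\supp(w_0w)&&\text{for }g\in B^-wB^-.
\end{aligned}
\end{equation}
On $G/B$ the $b_i^l$ cut out the $r$ Schubert divisors, each with multiplicity one. The maps $G\to G/B$ and $B^-\to G/B$ are smooth, and each $b_i^l$ vanishes at $1$. So the $b_i^l$ satisfy Hypothesis~\ref{kummer}(i) both on $G$ and on $B^-$. Likewise the $c_i^l$ satisfy it on $G$. A common component of the divisors of $b_i^l$ and $c_j^l$ would be stable under left multiplication by both $B$ and $B^-$, which is impossible. Thus all $2r$ functions together satisfy (i) on $G$.

\subsection{The rank of the centre}\label{rank}
The centre of $\cO_\ep[G]$ was found by Enriquez, see \cite[Appendix]{CL}. For good $l$ the PI-degrees of both algebras are recorded in \cite[2.3]{BG}. We need only the following bound. We prove it by the usual degeneration method of De Concini, Kac and Procesi, in order to avoid further conditions on $l$.

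\begin{lemma}
We have $[\mK:\mF]\leq|(P/lP)^{w_0}|$ for $\cU_\ep^{\geq0}$, and $[\mK:\mF]\leq l^r$ for $\cO_\ep[G]$.
\end{lemma}

\begin{proof}
Order the positive roots $\beta_1,\dots,\beta_N$ by a reduced expression of $w_0$. The algebra $\cU_\ep^{\geq0}$ has the PBW-basis $\{K_\la E^{\mathbf m}\}$. It has a filtration whose associated graded algebra satisfies
\[K_\la E_j=\ep^{(\la,\beta_j)}E_jK_\la,\qquad E_iE_j=\ep^{(\beta_i,\beta_j)}E_jE_i\quad(i<j),\]
see \cite[6.2]{BGS}. A central localisation of $\cO_\ep[G]$ has the basis $\{F^{\mathbf k}K_{-\la}\otimes K_\la E^{\mathbf m}\}$ \cite[8.1]{BGS}. It is filtered in the same way, and up to the signs of the exponents the $E_j$ and the $F_j$ each satisfy the relations above.

In both cases the graded algebra is a localised skew polynomial ring in $D$ variables, where $l^D$ is the rank of $R$ over $\Zo$. Let $C\subseteq(\mZ/l\mZ)^D$ be the group of exponents of its central monomials. The square of its PI-degree is $l^D/|C|$. Multilinear identities pass to associated graded algebras, so $n^2\geq l^D/|C|$. Hence $[\mK:\mF]=l^D/n^2\leq|C|$.

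We now compute in $P/lP$. Put $\beta(\mathbf m)=\sum_im_i\beta_i$ and
\[\mu_j=\la+\sum_{i\leq j}m_i\beta_i-\sum_{i>j}m_i\beta_i\qquad(0\leq j\leq N).\]
The monomial $K_\la E^{\mathbf m}$ commutes with $E_j$ if and only if $(\mu_{j-1}+m_j\beta_j,\beta_j)\equiv0$, that is, $2m_j\equiv-\langle\mu_{j-1},\beta_j^\vee\rangle$. In that case $\mu_j=s_{\beta_j}\mu_{j-1}$. So if the monomial commutes with every $E_j$, then $\mu_0=\la-\beta(\mathbf m)$ determines $\mathbf m$, and hence $\la$. Moreover
\[\la+\beta(\mathbf m)=\mu_N=s_{\beta_N}\cdots s_{\beta_1}\mu_0=w_0\mu_0 .\]

For $\cU_\ep^{\geq0}$, commutation with the torus forces $\beta(\mathbf m)=0$, so $\mu_0$ is fixed by $w_0$. For $\cO_\ep[G]$ there are at most $l^r$ choices of $\mu_0$. Commutation with the torus determines $\beta(\mathbf k)$ from $\beta(\mathbf m)$. The argument above, applied to the $F_j$, then determines $\mathbf k$ from $\la$ and $\beta(\mathbf k)$.
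\end{proof}

\section{Quantum Borels}
For the quantum Borel the answer is governed by the diagram involution $i\mapsto i^*$.

\subsection{The theorem for quantum Borels}\label{borel}
Let $R=\cU_\ep^{\geq0}$ and $\Zo=\cO[B^-]$.

\begin{theorem}
\begin{enumerate}
\item Let $g\in B^-\cap BwB$. Then $o(\fm_g)=1$ if $\supp(w_0w)\cap\supp(ww_0)=\emptyset$, and $o(\fm_g)=l$ otherwise.
\item The map $x\mapsto\Tr(b^{1-l}x)$ is a Frobenius form of $R$ over $\Zo$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[7.2]{BGS} the extension is Frobenius, and $\nu$ is a winding automorphism of the character $K_\la\mapsto\ep^{(2\rho,\la)}$. It therefore acts in degree $(\eta,\mu)$ by $\ep^{\pm(2\rho,\eta)}$ or by $\ep^{\pm(2\rho,\mu)}$. In either case, \eqref{Adb} and \ref{qprelim}(d) give
\begin{equation}\label{nuB}
\nu=\Ad(K_\rho^{\pm1}b^{\pm1})
\end{equation}
for a suitable choice of signs.

We apply Proposition~\ref{kummer} with $p_i=b_i$ and $L=\{\mathbf a:a_{i^*}=-a_i\text{ for all }i\}$. Condition (i) was checked in Section~\ref{qprelim}. Each class in $L$ has a representative $\mathbf a$ for which $\la=\sum_ia_i\varpi_i$ is fixed by $w_0$. Then $\Ad(p^{\mathbf a})$ acts in degree $(\eta,\mu)$ by $\ep^{\pm(\la,\mu-\eta)}$, so $K_{\pm\la}p^{\mathbf a}$ is central for one choice of sign. Its $l$-th power lies in $\mF$, which gives (ii). Since $L\cong(P/lP)^{w_0}$, Lemma~\ref{rank} gives (iii).

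(1) Put $I=\supp(w_0w)$, so that $I^*=\supp(ww_0)$. By \eqref{vanish} and \eqref{nuB}, $\nu^k$ is inner on the fibre if and only if some $\mathbf a\in L$ has $a_i=k$ for all $i\in I$. If $I\cap I^*=\emptyset$, such an $\mathbf a$ always exists. Otherwise it exists exactly when $2k\equiv0$ modulo $l$, that is, when $l$ divides $k$.

(2) By \eqref{nuB}, $\dv(\kappa)$ is congruent to $\pm\dv(b)$ modulo integral divisors. We compare coefficients at $\fp$, using Lemma~\ref{divisors}(2) and Proposition~\ref{kummer}(2).
\begin{itemize}
\item If $\fp$ contains no $b_i^l$, then $r_\fp=1$ and $\dv(b)$ has coefficient $0$. Hence $e_\fp=1$.
\item If $b_i^l\in\fp$ and $i\neq i^*$, then $r_\fp=l$ and $\dv(b)$ has coefficient $1$. Hence $e_\fp=1$.
\item If $b_i^l\in\fp$ and $i=i^*$, then $r_\fp=1$ and $\dv(b)$ has coefficient $1/l$. Hence $1/e_\fp\equiv\pm1/l$ modulo $\mZ$, and $e_\fp=l$ because $l\geq3$.
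\end{itemize}
It follows that $\dv(\kappa)=(l-1)\dv(b)$. By Lemma~\ref{divisors}(1), $\kappa$ and $b^{l-1}$ differ by a unit of $R$.
\end{proof}

In particular, when $w_0=-1$ the symmetric fibres are just those over the open cell $B^-\cap Bw_0B$.

\section{Quantised function algebras}
We finish with $R=\cO_\ep[G]$ and $\Zo=\cO[G]$, working over the whole group.

\subsection{The Nakayama automorphism}\label{nakG}
By \cite[Theorems 0.2 and 0.3]{BZ}, the rigid dualising complex of $R$ is a shift of $R$ twisted by $S^2\xi$, where $\xi$ is the winding automorphism of a character $\chi$ of $R$. As explained in \cite[2.5]{BGS}, this complex is also a shift of $\Hom_\Zo(R,\Zo)$. So $\Zo\subseteq R$ is a Frobenius extension, and we may take $\nu=S^2\xi$.

\begin{lemma}
We have $\nu=\Ad(b^{\pm2})$.
\end{lemma}

\begin{proof}
Both $\nu$ and $S^2$ are trivial on $\cO[G]$, so $\chi$ factors through the fibre at $1$. By \ref{qprelim}(a) and (b), $\nu$ acts in degree $(\eta,\mu)$ by $\ep^{(\gamma,\eta)+(\gamma',\mu)}$, where $\gamma,\gamma'\in Q$ and one of them is $\pm2\rho$. Now $\nu$ fixes the central element $b_ic_i^{-1}$, which has degree $2(w_0\varpi_i,\varpi_i)$. Hence $(w_0\gamma+\gamma',\varpi_i)\equiv0$ modulo $l$ for all $i$, and so $w_0\gamma+\gamma'\in lQ$. It follows that $\gamma\equiv\gamma'\equiv\pm2\rho$ modulo $lQ$. The lemma now follows from \eqref{Adb}.
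\end{proof}

For $G=SL_n$ this agrees with the formula in \cite[Remark 8.3]{BGS}.

\subsection{The theorem for quantised function algebras}\label{function}
The double Bruhat cells partition $G$, so the following covers every fibre.

\begin{theorem}
\begin{enumerate}
\item Let $g\in Bw_1B\cap B^-w_2B^-$. Then $o(\fm_g)=1$ if $\supp(w_0w_1)\cap\supp(w_0w_2)=\emptyset$, and $o(\fm_g)=l$ otherwise. The localisation $R_{\fm_g}$ is Calabi-Yau exactly in the first case.
\item The map $x\mapsto\Tr\bigl((bc)^{1-l}x\bigr)$ is a Frobenius form of $\cO_\ep[G]$ over $\cO[G]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition~\ref{kummer} to $b_1,\dots,b_r,c_1,\dots,c_r$, with
\[L=\{(\mathbf a,-\mathbf a):\mathbf a\in(\mZ/l\mZ)^r\}.\]
Condition (i) was checked in Section~\ref{qprelim}, (ii) holds because each $b_ic_i^{-1}$ is central, and (iii) is Lemma~\ref{rank}.

(1) By Lemma~\ref{nakG} and \eqref{vanish}, $\nu^k$ is inner on the fibre if and only if there is $\mathbf a\in(\mZ/l\mZ)^r$ with
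\[a_i=2k\ \text{ for }i\in\supp(w_0w_1),\qquad a_i=0\ \text{ for }i\in\supp(w_0w_2).\]
If the supports are disjoint there is always a solution. Otherwise there is one exactly when $l$ divides $k$. The last assertion is Corollary~\ref{conseq}(2).

(2) By Proposition~\ref{kummer}(2), $r_\fp=l$ if $\fp$ contains $(bc)^l$, and $r_\fp=1$ otherwise. So $\dv(b)$ is integral, and $\sum_\fp(r_\fp-1)\fp=(l-1)\dv(bc)$. Lemma~\ref{nakG} now shows that $\dv(\kappa)$ is integral. By Lemma~\ref{divisors}(2) we get $\Delta=0$ and $\dv(\kappa)=(l-1)\dv(bc)$. By Lemma~\ref{divisors}(1), $\kappa$ and $(bc)^{l-1}$ differ by a unit of $R$.
\end{proof}

\begin{remark}
In contrast with Theorem~\ref{graded}, the action of $\nu$ on simple modules does not decide symmetry here. For $G=SL_3$ and $(w_1,w_2)=(s_1s_2,1)$ the fibre has only one simple module \cite[2.3]{BG}, and yet its Nakayama automorphism has outer order $l$. Nor need a symmetric fibre be Azumaya: for $G=SL_3$ and $(w_1,w_2)=(w_0,1)$ the fibre is symmetric, while its simple modules have dimension $l^2$ and the PI-degree is $l^3$.
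\end{remark}

\end{document}
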